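# Sharp thresholds for the algebraic estimation of large spectral density matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $p\times p$ spectral density matrix with a low rank plus sparse structure, given $T$ observations of a dynamic factor model whose loadings are $\beta$-Hölder in frequency. We first show that the nuclear norm plus $l_1$ norm estimator of Barigozzi and Farnè, with a suitable input and new thresholds, is minimax optimal for pervasive factors, bounded row sparsity and polynomially related $p$ and $T$. This removes a factor $p$ from their bounds for the sparse component and for both inverses. We then determine how strong the factors must be for their number to be recoverable. Let $T\asymp p^\tau$, let the sparse component have $O(p^\delta)$ nonzeros per row, and let the latent eigenvalues be of order $p^\alpha$. For all $\beta,\tau>0$ and $0\le\delta<1$, the critical exponent is
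$$\alpha^*=1-2\beta\min\Big\{\tau,\ \frac{1+\tau-\delta}{4\beta+1}\Big\}.$$
No eigen-gap between the two components is needed, and $4+\epsilon$ moments suffice. For the rank at a single frequency, with factors of unequal strength, we find the threshold up to a constant factor.

## 1 Introduction

The spectral density matrix is the basic input of dynamic principal components, of frequency domain causality tests, and of graphical models for time series. When the dimension $p$ is comparable to the sample size $T$, it can be estimated well only under structural assumptions. The Generalized Dynamic Factor Model (GDFM) of Forni et al. (2000) suggests the structure
$$\Sigma(\theta)=L(\theta)+S(\theta),\qquad\theta\in[-\pi,\pi],$$
where $L(\theta)$ has low rank and $S(\theta)$ is sparse. Barigozzi and Farnè (2021), henceforth BF, estimate the two components from a pre-estimator $\widetilde\Sigma(\theta)$ by
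$$(\widehat L(\theta),\widehat S(\theta))=\arg\min_{\underline L\succeq0,\ \underline S=\underline S^\dagger}\ \tfrac12\|\widetilde\Sigma(\theta)-\underline L-\underline S\|_F^2+\psi\,\mathrm{tr}(\underline L)+\rho\|\underline S\|_1.\tag{1}$$
They study parametric consistency, meaning small errors in norm, and algebraic consistency, meaning recovery of the rank and of the sparsity pattern.

Their results leave room in both directions. With bandwidth $M$, their Theorem 2.1 bounds the entrywise error of $\widehat S$, and the errors of the inverses, by a multiple of $p\sqrt{M\log M/T}$. This vanishes only if $T\gg p^2$. Their Theorems 4.1 and 4.2 allow latent eigenvalues of order $p^\alpha$ and $O(p^\delta)$ nonzeros per row. They recover the rank under the conditions $\delta\le1/2$, $\delta<\alpha$ and $p^{2(\alpha+\delta)}M\log M\lesssim T\lesssim p^{6\delta}$.

In this paper, we remove the factor $p$ and show that the resulting rates are optimal. We also replace the conditions for rank recovery by a sharp threshold. The main difficulty is that, in a GDFM, the range of $L(\theta)$ rotates with $\theta$. Smoothing over a wide band therefore creates spurious factors, while smoothing over a narrow band leaves weak factors under the noise. The exponent $\alpha^*$ describes this trade-off for all estimators.

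Other work on large spectra includes Sun et al. (2018), who threshold sparse spectral density matrices. The number of dynamic factors is estimated by Hallin and Liška (2007), Onatski (2009), and, frequency by frequency, Avarucci et al. (2026). These methods rely on a large gap between common and idiosyncratic eigenvalues. Rosuel et al. (2021) study the detection of weak signals from a smoothed periodogram. For independent observations with white noise, the detection scale $\sqrt{p/T}$ is classical (Baik et al., 2005; Cai et al., 2015). We know of no published minimax threshold for rotating loadings with a sparse idiosyncratic spectrum.

In the time domain, program (1) was studied by Luo (2011) and Farnè and Montanari (2020), building on Chandrasekaran et al. (2011). The entrywise bound for the POET estimator of Fan et al. (2013) contains a term $p^{-1/2}$, which is absent here. Fan et al. (2024) treat weak static factors, and Chai and Fan (2024) give Frobenius bounds for a nonconvex program under arbitrary noise. The sparsity range that we reach is known for noiseless decomposition (Hsu et al., 2011). Entrywise bounds are given by Chen et al. (2021) for the convex program with random support and independent noise, and by Netrapalli et al. (2014) for an alternating algorithm. Our analysis of (1) adapts the alternating argument of the latter paper.

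Section 2 presents the main results. Section 3 states the assumptions, Section 4 defines the estimators and establishes their consistency, and Section 5 gives further lower bounds. All proofs are in the Appendix.

### Notation

We write $H'$ and $H^\dagger$ for the transpose and the conjugate transpose of a matrix $H$. Its eigenvalues $\lambda_j(H)$ and singular values $\sigma_j(H)$ are in descending order, padded with zeros. The spectral and Frobenius norms are $\|H\|_2$ and $\|H\|_F$. Further, $\|H\|_1=\sum_{ij}|H_{ij}|$, $\|H\|_\infty=\max_{ij}|H_{ij}|$ and $\|H\|_{\infty,v}=\max_i\sum_j|H_{ij}|$. Vectors carry the Euclidean norm $\|\cdot\|$.

For $\beta>0$ put $\ell=\lceil\beta\rceil-1$, $\nu=\ell+2$ and $b=\min(\beta,1)$. The $\beta$-Hölder norm of a $2\pi$-periodic function is
$$\|f\|_{(\beta)}=\sum_{j\le\ell}\sup|f^{(j)}|+\sup_{x\ne y}\frac{|f^{(\ell)}(x)-f^{(\ell)}(y)|}{|x-y|^{\beta-\ell}}.$$
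The positive constants $C,c,G,g$ do not depend on $p$, $T$ or the sparsity level $q$. The values of $C$ and $c$ may change from line to line.

## 2 Main results

We begin with pervasive factors, the setting of Theorem 2.1 of BF. Let $q$ bound the number of nonzeros in a row of $S$, let $\widehat\Sigma=\widehat L+\widehat S$, and put
$$\varepsilon_T=M^{-\beta}+\sqrt{M\log(pT)/T}.$$

**Theorem 2.1.** *Let Assumptions 3.1, 3.2, 3.4(i) and 3.5 hold with $q$ bounded. Suppose that, for all $\theta$, the nonzero eigenvalues of $L(\theta)$ are at least $p/K$ and $\lambda_p(S(\theta))\ge1/K$. Compute (1) with the input and thresholds of Section 4.1. If $p,T\to\infty$ and $\varepsilon_T\to0$, then with probability tending to one, simultaneously for all $\theta$:*

1. *$\mathrm{rk}\,\widehat L(\theta)=\mathrm{rk}\,L(\theta)$ and $p^{-1}\|\widehat L(\theta)-L(\theta)\|_2\le G\varepsilon_T$;*
2. *$\|\widehat S(\theta)-S(\theta)\|_\infty\le\|\widehat S(\theta)-S(\theta)\|_2\le G\varepsilon_T$, and $\widehat S_{ij}(\theta)=0$ whenever $S_{ij}(\theta)=0$;*
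3. *$p^{-1}\|\widehat\Sigma(\theta)-\Sigma(\theta)\|_2\le G\varepsilon_T$;*
4. *$\widehat S(\theta)\succ0$ and $\|\widehat S(\theta)^{-1}-S(\theta)^{-1}\|_2\le G\varepsilon_T$;*
5. *$\widehat\Sigma(\theta)\succ0$ and $\|\widehat\Sigma(\theta)^{-1}-\Sigma(\theta)^{-1}\|_2\le G\varepsilon_T$.*

Unlike in BF, the errors in parts 2, 4 and 5 are not divided by $p$. The best bandwidth gives $\varepsilon_T\asymp(\log(pT)/T)^{\beta/(2\beta+1)}$. When $\log p\asymp\log T$, Theorem 5.1 shows that this rate is optimal in all five parts, and also as a threshold for recovering the sparsity pattern.

We next allow weak factors and growing sparsity. Fix $\beta,\tau>0$, $\delta\in[0,1)$ and $\alpha\le1$, and let $T\asymp p^\tau$ and $q\asymp p^\delta$. Let $\mathcal G(r,K)$ be the class of models with $r\ge1$ factors that satisfy Assumptions 3.1–3.4 with $\mu=K$, and
$$p^\alpha/K\le\lambda_r(L(\theta))\le\lambda_1(L(\theta))\le Kp^\alpha\qquad\text{for all }\theta.$$

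**Theorem 2.2.** *Let $\alpha^*=1-2\beta\min\{\tau,(1+\tau-\delta)/(4\beta+1)\}$, and let $p\to\infty$.*

1. *If $\alpha>\alpha^*$, there is an estimator $\widehat r$, not depending on $r$ or $K$, such that $\sup_{\mathcal G(r,K)}\mathrm P(\widehat r\ne r)\to0$ for every $r$ and $K$.*
2. *If $\alpha\le\alpha^*-\tau/r$ and $K$ is large enough, then every estimator satisfies*
$$\sup_{\mathcal G(r,K)}\mathrm P(\widehat r\ne r)+\sup_{\mathcal G(r+1,K)}\mathrm P(\widehat r\ne r+1)\ge1-o(1).$$

Thus an unknown finite number of factors can be recovered if $\alpha>\alpha^*$, and cannot if $\alpha<\alpha^*$. The conditions of BF are improved in three ways. First, $\delta$ ranges over all of $[0,1)$. Second, the eigen-gap condition $\delta<\alpha$ is dropped, so the factors may be far weaker than the largest idiosyncratic eigenvalues. Third, $T$ may be any power of $p$. For example, if $T\asymp p$, $q$ is bounded and $\beta\ge1/4$, then $\alpha^*=1/(4\beta+1)$.

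The rank may also depend on the frequency, and the factors may have unequal strengths. Theorems 4.2 and 5.2 show that, without sparsity or incoherence assumptions, the threshold on the smallest nonzero eigenvalue of $L(\theta)$ is then, up to a constant factor,
$$\lambda^*=q+p\Big(\frac q{pT}\Big)^{2\beta/(4\beta+1)}+\frac p{T^{2\min(\beta,1)}}.\tag{2}$$
Here $q$ only bounds the order of the idiosyncratic eigenvalues.

## 3 Model setup

We observe $X_1,\dots,X_T\in\mathbb R^p$, where
$$X_t=\chi_t+\xi_t,\qquad\chi_t=\sum_{s\in\mathbb Z}B_su_{t-s},\qquad\xi_t=\sum_{s\ge0}C_se_{t-s}.$$
The real matrices $B_s$ are $p\times r$ with $r$ fixed, the $C_s$ are $p\times p$, and both sequences are square summable. With $B(\theta)=\sum_sB_s\mathrm e^{-\mathrm is\theta}$, the spectral density of $\chi_t$ is $L(\theta)=B(\theta)B(\theta)^\dagger/2\pi$. That of $\xi_t$ is $S(\theta)$. Fix $K\ge1$ and $\epsilon\in(0,1)$, let $1\le q\le p$ be an integer, and put $N=\lfloor T/5\rfloor$.

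**Assumption 3.1 (Innovations).** The scalar variables $u_{jt}$ and $e_{it}$ are mutually independent, with mean zero, variance one, and absolute moments of order $4+\epsilon$ at most $K$.

**Assumption 3.2 (Loadings).** Every entry of $B(\cdot)$ has $\beta$-Hölder norm at most $K$.

The formal setting of BF has $B_s=U_L\Lambda_{L,s}$, so that the eigenvectors of $L(\theta)$ do not move. Assumption 3.2 lets both the eigenvectors and the rank vary with $\theta$. Our lower bounds refer to this general model.

**Assumption 3.3 (Idiosyncratic filter).** $\sum_s\|C_s\|_2\le K\sqrt q$, $\ \sum_s\|C_s\|_F\le K\sqrt p$, and $\sum_{s>N}\|C_s\|_F\le K\sqrt{p/T}$.

This allows $\|S(\theta)\|_2$ to be of order $q$. The last two conditions hold, up to the constant, if $\sum_s\sqrt{1+s}\,\|C_s\|_F\le K\sqrt p$.

**Assumption 3.4 (Sparsity and incoherence).** (i) Every entry of $S(\cdot)$ has $\beta$-Hölder norm at most $K$, and at most $q$ entries in each row are not identically zero. (ii) For some $\mu\ge1$, the orthogonal projector $P(\theta)$ onto the range of $L(\theta)$ satisfies $\max_iP_{ii}(\theta)\le\mu/p$ for all $\theta$.

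The last assumption is needed only for bounds that are uniform over the entries. It is not used in Theorems 2.2 and 4.2.

**Assumption 3.5.** Either (a) the innovations have sub-Gaussian norm at most $K$, or (b) $\|B_s\|_{\infty,v}$ and $\|C_s\|_{\infty,v}$ are at most $K\mathrm e^{-|s|/K}$, and $\log^2(pT)=o(T)$.

Case (b), with geometric decay and $4+\epsilon$ moments, corresponds to the setting of BF.

## 4 Consistency

### 4.1 The penalized estimator

Let $M$ be even. For a stretch $I$ of consecutive dates, let $\widehat\Gamma_I(s)$ be the average of $X_{t+s}X_t'$ over $t,t+s\in I$, and put
$$\widetilde\Sigma_I(\theta)=\frac1{2\pi}\sum_{|s|\le M}\min\{1,2-2|s|/M\}\,\mathrm e^{-\mathrm is\theta}\,\widehat\Gamma_I(s).$$
Take $k_1$ stretches of length $T_1=\lfloor T/(2k_1)\rfloor$, separated by gaps of the same length. In case (a) let $k_1=1$. In case (b) let $k_1$ be the least odd integer above $(24/b)\log(pT)$.

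On a uniform grid of $\lceil T^{1/b}\rceil$ frequencies, define $\widetilde\Sigma(\theta)$ by taking entrywise medians of the real and imaginary parts of the $\widetilde\Sigma_I(\theta)$. Elsewhere use the nearest grid point. This is the median-of-means device of Nemirovsky and Yudin (1983).

**Lemma 4.1.** *Under Assumptions 3.1, 3.2, 3.4(i) and 3.5, if $\varepsilon_T\to0$, there is a constant $G_0$ such that $\mathrm P(\sup_\theta\|\widetilde\Sigma(\theta)-\Sigma(\theta)\|_\infty\le G_0\varepsilon_T)\to1$.*

**Theorem 4.1.** *Suppose in addition that Assumption 3.4(ii) holds and $200\mu q\le p$. Set $\varepsilon=G_0\varepsilon_T$, $\psi=4p\varepsilon$ and $\rho=100\mu\varepsilon$. On the event of Lemma 4.1, at every frequency, (1) has a unique solution, and:*

1. *$\|\widehat L-L\|_2\le6p\varepsilon$ and $\|\widehat L-L\|_\infty\le96\mu\varepsilon$;*
2. *$\|\widehat S-S\|_\infty\le2\rho$ and $\|\widehat S-S\|_2\le2q\rho$;*
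3. *$\|\widehat\Sigma-\Sigma\|_2\le7p\varepsilon$;*
4. *$\mathrm{rk}\,\widehat L\le\mathrm{rk}\,L$, with equality if all nonzero eigenvalues of $L$ exceed $6p\varepsilon$;*
5. *the support of $\widehat S$ is contained in that of $S$, with equality if all nonzero entries of $S$ exceed $2\rho$ in modulus.*

**Remark 4.1.** For a pattern with $q$ nonzeros in every row, the identifiability condition of BF amounts to $\mu q^2\lesssim p$. Here $\mu q\lesssim p$ suffices. Parts 1, 2, 3 and 5 require no lower bound on the latent eigenvalues.

**Corollary 4.1.** *In Theorem 4.1, suppose that $\lambda_p(S)\ge1/K$ and $4Kq\rho\le1$. Let $\lambda$ be the smallest nonzero eigenvalue of $L$, with $\lambda=\infty$ if $L=0$. Then $\widehat S$ and $\widehat\Sigma$ are positive definite, and*
$$\|\widehat S^{-1}-S^{-1}\|_2\le Cq\mu\varepsilon,\qquad\|\widehat\Sigma^{-1}-\Sigma^{-1}\|_2\le Cq\varepsilon(\mu+p/\lambda).$$

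### 4.2 The latent rank under weak factors

Part 4 of Theorem 4.1 does not reach the critical exponent. For $T\asymp p$, bounded $q$ and $\beta=1$, it requires $\alpha>2/3$, whereas $\alpha^*=1/5$. We therefore use two bandwidths. A wide band is used to learn a linear map that preserves the factors and suppresses the noise. The rank is then read from a narrow band after applying this map. A linear map cannot increase rank, so the spurious factors of the wide band do no harm.

Fix $\theta$. For an integer $m\ge1$, let $w$ be the $\nu$-fold convolution of the indicator of $\{0,\dots,m-1\}$, scaled so that $\sum_sw_s^2=1$. Put $X_t^{[m]}=\sum_sw_s\mathrm e^{\mathrm is\theta}X_{t-s}$. These are tapered block transforms, as in Welch (1967). For $n\le N/\nu$ define the $p\times n$ matrix
$$\mathbb X(t_0,n)=n^{-1/2}\big(X^{[m]}_{t_0+\nu m},X^{[m]}_{t_0+2\nu m},\dots,X^{[m]}_{t_0+n\nu m}\big),\qquad m=\lfloor N/(\nu n)\rfloor.$$
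Its columns use disjoint blocks of dates in $(t_0,t_0+N]$. Given integers $1\le k\le n\le N/\nu$ and a threshold $\kappa>0$, proceed as follows.

1. Form $A=\binom{\mathbb X(0,n)}{\mathbb X(N,n)}$, $D=\binom{\mathbb X(3N,k)}{\mathbb X(4N,k)}$ and $J=\mathrm{diag}(I_p,-I_p)$.
2. Let $V$ contain orthonormal eigenvectors of $Q=A^\dagger JA$ for the eigenvalues of modulus above $2\kappa$. Let $\Lambda$ be the diagonal matrix of these moduli.
3. Put $\Phi=\Lambda^{-1/2}V^\dagger A^\dagger J$, with $\Phi=0$ if no eigenvalue is retained. Put $\widehat\lambda_j=\sigma_{2j}(\Phi D)^2$.

The matrix $Q$ is the difference of two Gram matrices with the same mean. This cancels the idiosyncratic bias, so that $S$ need not be estimated.

**Lemma 4.2.** *Let Assumptions 3.1–3.3 hold. Put $h=\sup_{\omega\ne\theta}\|B(\omega)-B(\theta)\|_F/|\omega-\theta|^b$ and*
$$\kappa_0=q+\sqrt{pq/n}+p(n/T)^{2\beta}+h^2(k/T)^{2b}.$$
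*There is a constant $G_1=G_1(\beta,K,r,\epsilon)$ such that, with probability at least $1-G_1/k-G_1\kappa_0/\kappa$,*
$$\lambda_j(L(\theta))/G_1-G_1\kappa\ \le\ \widehat\lambda_j\ \le\ G_1\lambda_j(L(\theta))+G_1\kappa\qquad\text{for all }j.$$

**Theorem 4.2.** *Let Assumptions 3.1–3.3 hold and let $\eta\in(0,1)$. There are constants $G,T_0$, depending only on $(\eta,\beta,K,r,\epsilon)$, and a deterministic choice of $(k,n,\kappa)$, with the following property. If $T\ge T_0$ and all nonzero eigenvalues of $L(\theta)$ are at least $G\lambda^*$, then $\widehat r(\theta)=\#\{j:\widehat\lambda_j>G_1\kappa\}$ equals $\mathrm{rk}\,L(\theta)$ with probability at least $1-\eta$.*

**Remark 4.2 (Threshold selection).** Theorem 4.2 imposes no relation between $p$ and $T$, and $r$ is only an upper bound on the rank. As in the theorems of BF, the thresholds depend on the parameters of the class. In particular, the estimator in Theorem 2.2 uses $\alpha$, $\beta$ and $q$. For $\alpha>\delta$ it is the polynomial-time procedure above. For $\alpha\le\delta$ it involves a search over subsets of the series.

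## 5 Optimality

In both theorems below, $K$ is a sufficiently large constant. The least favourable models are Gaussian with one-sided finite filters, as are those in Theorem 2.2.

**Theorem 5.1.** *Let $\log p\asymp\log T$, $q\ge2$ and $\varepsilon^*=(\log(pT)/T)^{\beta/(2\beta+1)}$. There is $g>0$ such that the following holds for large $T$. For each loss in Theorem 2.1, maximized over $\theta$, every estimator has loss at least $g\varepsilon^*$ with probability at least $1/2$ in some model of that theorem. Moreover, every estimator of the support of $S(0)$ errs with probability at least $1/2$ in some such model in which all nonzero entries of $S(0)$ exceed $g\varepsilon^*$ in modulus.*

**Theorem 5.2.** *Fix $\theta$, $\beta$ and $r\ge2$. There is $g>0$ such that, for all $p\ge2$, $q\le p$ and $T$, every estimator of $\mathrm{rk}\,L(\theta)$ errs with probability at least $1/4$ in some model that satisfies Assumptions 3.1–3.3 and in which all nonzero eigenvalues of $L(\theta)$ are at least $g\lambda^*$.*

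**Remark 5.1.** The three terms of (2) have different origins. Below the first, a factor can be absorbed by the idiosyncratic component, a possibility that incoherence rules out in Theorem 2.2. Below the second, a factor can hide in a narrow band. Below the third, a delayed shock looks like a new one, or a small spectral value looks like a zero.

## 6 Conclusions

The nuclear norm plus $l_1$ norm program attains the minimax rates for pervasive factors with bounded row sparsity. For weak factors, recovery of an unknown finite rank has a phase transition at $\alpha^*$, and the threshold at a single frequency is $\lambda^*$.

Some questions remain open. Theorem 2.2 does not cover $\alpha=\alpha^*$. If the number of factors is known to be $r$ or $r+1$, it locates the critical exponent only within $[\alpha^*-\tau/r,\alpha^*]$. We have also not given data-driven thresholds, or a polynomial-time estimator for the whole range $\alpha^*<\alpha\le\delta$.

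## Appendix A Proofs

We use the following facts. Complex versions follow by separating real and imaginary parts.

**(F1)** (Vershynin, 2011, Theorem 1.1 and the second remark after it.) Let $\zeta$ have $n$ columns and independent centred entries with bounded moments of order $4+\epsilon$. For deterministic $H$, $\mathrm E\|H\zeta\|_2\le C(\sqrt n\|H\|_2+\|H\|_F)$.

**(F2)** (Tropp, 2016.) Let $H_j$ be independent centred $p\times p$ matrices, and let $v=\max\{\|\sum\mathrm EH_jH_j^\dagger\|_2,\|\sum\mathrm EH_j^\dagger H_j\|_2\}$. Then $\mathrm E\|\sum H_j\|_2\le C\log(2p)\{\sqrt v+(\mathrm E\max_j\|H_j\|_2^2)^{1/2}\}$.

**(F3)** (Hanson–Wright; Rudelson and Vershynin, 2013.) If $x$ has independent centred coordinates of bounded sub-Gaussian norm, then $\mathrm P(|x'Hx-\mathrm Ex'Hx|>t)\le2\exp(-c\min\{t^2/\|H\|_F^2,\,t/\|H\|_2\})$.

**(F4)** (Hypercontractivity; Janson, 1997, Chapter 5.) If $f$ lies in the Gaussian chaos of degree $k$ and $s\ge2$, then $\|f\|_{L^s}\le(s-1)^{k/2}\|f\|_{L^2}$.

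**(F5)** If the pairs $(x_i,y_i)$ are independent and centred, with bounded fourth moments, then expanding the square gives $\mathrm{Var}(x^\dagger Hy)\le C\|H\|_F^2$.

### Proof of Lemma 4.1

The entries of $\Sigma$ have bounded Hölder norm. The mean of $\widetilde\Sigma_I$ is a de la Vallée Poussin sum of $\Sigma$. This operator has norm at most 3 for the supremum norm, and it fixes trigonometric polynomials of degree $M/2$. By Jackson's theorem, such polynomials approximate each entry within $CM^{-\beta}$. Hence the bias is at most $CM^{-\beta}$. Moving to the nearest grid point costs $C/T$.

The real or imaginary part of an entry of $\widetilde\Sigma_I(\theta)$ is a bilinear form in two series. Its matrix has bandwidth $M$ and entries bounded by $C/T_1$. Each series is the image of the innovations under a bounded operator, because its spectral density is bounded. We thus have a quadratic form in the innovations with $\|H\|_2+\|H\|_F^2\le CM/T_1$. In case (a), (F3) and a union bound over entries and grid points finish the proof.

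In case (b), (F5) shows that each such part is within $C\varepsilon_T$ of its target with probability at least $7/8$. Truncate both filters at $|s|\le T_1/2$, which makes the stretches independent. The expected largest change, over all entries, stretches and frequencies, is at most $Cp^2k_1M\mathrm e^{-cT_1}=o(1/T)$. So each truncated part is within $C\varepsilon_T$ of its target with probability at least $3/4$. By Hoeffding's inequality, its median fails with probability at most $\mathrm e^{-k_1/8}\le(pT)^{-3/b}$. A union bound finishes the proof. ∎

### Proof of Theorem 4.1

*Step 1: an entrywise bound for eigenvalue thresholding.* Put $\gamma=\sqrt{\mu/p}$. Let $W$ be Hermitian with $\|W\|_{\infty,v}\le\psi/2$, so that $\|W\|_2\le\psi/2$. Let $\Delta=(L+W-\psi I)_+-L$, where functions of Hermitian matrices act on the eigenvalues. We claim that
$$\|\Delta\|_2\le3\psi/2,\qquad\|\Delta\|_\infty\le24\gamma^2\psi.\tag{3}$$
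The first bound follows from $\Delta=W-\min(L+W,\psi)$.

Let $U$ contain the eigenvectors of $L+W$ with eigenvalues at least $\psi$, collected in the diagonal matrix $\Lambda$. Let $\widehat P=UU^\dagger$. We have $U=LU\Lambda^{-1}+WU\Lambda^{-1}$. The second term has spectral norm at most $1/2$, so the first has spectral norm at most $3/2$, and its columns lie in the range of $P$. The largest row norm $x$ of $U$ therefore satisfies $x\le3\gamma/2+x/2$. Hence $x\le3\gamma$.

Now $\Delta\widehat P=(W-\psi I)\widehat P$. Its rows have norm at most $4.5\gamma\psi$, and its entries are at most $13.5\gamma^2\psi$. Also $\Delta(I-\widehat P)=-L(I-\widehat P)$, so
$$\Delta=\Delta\widehat P+P\Delta(I-\widehat P).$$
The rows of $\Delta$, and hence its columns, thus have norm at most $6\gamma\psi$. This gives $\|P\Delta\|_\infty\le6\gamma^2\psi$. Since $\|P\Delta\widehat P\|_\infty\le4.5\gamma^2\psi$, (3) follows.

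*Step 2: a fixed point.* Let $\mathcal S$ be the compact convex set of Hermitian matrices $S_1$ supported on the support of $S$ with $\|S_1-S\|_\infty\le2\rho$. For $S_1\in\mathcal S$, the minimizer of (1) over $\underline L$ is $L_1=(L+W-\psi I)_+$, where $W=\widetilde\Sigma-\Sigma+S-S_1$. We have $\|W\|_{\infty,v}\le p\varepsilon+2q\rho\le\psi/2$. By (3),
$$\|\widetilde\Sigma-L_1-S\|_\infty\le\varepsilon+96\mu\varepsilon<\rho.\tag{4}$$
Given $L_1$, the minimizer over $\underline S$ is the soft-thresholding of $\widetilde\Sigma-L_1$ at level $\rho$. By (4), it lies in $\mathcal S$.

By Brouwer's theorem, this continuous map of $\mathcal S$ into itself has a fixed point $\widehat S$, with partner $\widehat L$. The objective is a smooth convex function plus separate convex penalties, so this blockwise minimizer is a global one. Parts 1, 2, 3 and 5 follow from (3) and $\widehat S\in\mathcal S$. Part 4 follows from Weyl's inequality.

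*Step 3: uniqueness.* By strict convexity of the loss, all minimizers have the same residual $R=\widetilde\Sigma-\widehat L-\widehat S=\min(L+W,\psi)$, with $W$ and $\widehat P$ taken at the fixed point. Let $(L_2,S_2)$ be a minimizer. Optimality forces $S_2$ to vanish where $|R_{ij}|<\rho$, and so, by (4), outside the support of $S$. It also forces $(R-\psi I)L_2=0$, that is, $L_2=\widehat PL_2\widehat P$. The matrix $H=L_2-\widehat L=\widehat S-S_2$ then satisfies $\|H\|_\infty\le9\gamma^2\|H\|_2\le9\gamma^2q\|H\|_\infty$. Since $9\gamma^2q<1$, $H=0$. ∎

### Proof of Corollary 4.1 and Theorem 2.1

We have $\widehat\Sigma\succeq\widehat S\succeq I/(2K)$ and $\|S\|_2+\|\widehat S\|_2\le Cq$. The first bound follows from $\widehat S^{-1}-S^{-1}=S^{-1}(S-\widehat S)\widehat S^{-1}$. The second is trivial if $\lambda<3\psi$.

Otherwise, the nonzero eigenvalues of $\widehat L$ are at least $\lambda/2$. Let $P_1$ project onto its range. Then
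$$\|\Sigma^{-1}P\|_2\le\|\Sigma^{-1}L\|_2/\lambda=\|I-\Sigma^{-1}S\|_2/\lambda\le Cq/\lambda,$$
and likewise $\|P_1\widehat\Sigma^{-1}\|_2\le Cq/\lambda$. The matrix $\Delta=\widehat L-L$ equals $P\Delta+(I-P)\Delta P_1$. Therefore $\|\Sigma^{-1}(\widehat\Sigma-\Sigma)\widehat\Sigma^{-1}\|_2\le Cq\psi/\lambda+Cq\rho$, as required.

In Theorem 2.1, $P_{ii}\le KL_{ii}/p\le rK^3/p$. Theorem 4.1 and the corollary thus apply with $\mu=rK^3$ and $\lambda\ge p/K$. ∎

### Proof of Lemma 4.2

For a matrix $H$ write $\mathbf H=\mathrm{diag}(H,H)$, and let $\mathbf B=\mathrm{diag}(B(\theta),B(\theta))$.

*Step 1: the common component.* Let $\widehat w(x)=\sum_sw_s\mathrm e^{-\mathrm isx}$. The taper has at most $\nu m$ nonzero terms, each at most $\widehat w(0)/m$. Hence $\sqrt m\le\widehat w(0)\le\sqrt{\nu m}$. Also $|\widehat w(x)|\le\widehat w(0)\min\{1,\pi/(m|x|)\}^\nu$ on $[-\pi,\pi]$, so
$$\int_{-\pi}^\pi|\widehat w(x)|^2|x|^{2\gamma}dx\le Cm^{-2\gamma}\qquad\text{for }\gamma\in\{b,\beta\}.\tag{5}$$
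By Taylor's theorem and $1-\mathrm e^{-\mathrm ix}=\mathrm ix+O(x^2)$, there are matrices $H_0=B(\theta),H_1,\dots,H_\ell$ such that
$$\Big\|B(\theta+x)-\sum_{j\le\ell}H_j(1-\mathrm e^{-\mathrm ix})^j\Big\|_F\le C\sqrt p\,|x|^\beta,\qquad|x|\le\pi.$$

The function $(1-\mathrm e^{-\mathrm ix})^j\widehat w(x)$ is the transform of the $j$th difference $\nabla^jw$. For $j\le\ell$, these sequences are linearly independent and supported in $\{0,\dots,\nu m-1\}$. Let $f_0,\dots,f_\ell$ be a real orthonormal basis of their span. Put $d=r(\ell+1)$, and let $z_t\in\mathbb C^d$ stack the vectors $\sum_sf_{i,s}\mathrm e^{\mathrm is\theta}u_{t-s}$. Put $F=(F_0,\dots,F_\ell)$ with $F_i=\sum_j\langle\nabla^jw,f_i\rangle H_j$. By (5),
$$\mathrm E\|\chi_t^{[m]}-Fz_t\|^2\le Cpm^{-2\beta},\qquad\mathrm E\|\chi_t^{[m]}-B(\theta)u_t^{[m]}\|^2\le Ch^2m^{-2b}.\tag{6}$$

Let $c_i=\sum_sf_{i,s}/\widehat w(0)$. Bessel's inequality gives $\sum c_i^2\le\nu$. Since $\nabla^jw$ sums to zero for $j\ge1$, we have $\sum_ic_iF_i=B(\theta)$. Thus
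$$\mathbf B=\mathbf F\Gamma\quad\text{for some }\Gamma\text{ with }\|\Gamma\|_2\le\sqrt\nu.\tag{7}$$

Apply the first bound in (6) to $A$ and the second to $D$. This gives
$$A=\mathbf FZ+E,\quad E=R+\Xi,\qquad D=\mathbf BZ_0+W,\quad W=R_0+\Xi_0.$$
Here $\Xi$ and $\Xi_0$ are the idiosyncratic parts. The remainders $R,R_0$ depend only on $u$, and $\mathrm E\|R\|_F^2+\mathrm E\|R_0\|_F^2\le C\kappa_0$. The columns of $\sqrt nZ$ are independent, with identity covariance and bounded fourth moments, and the same holds for $\sqrt kZ_0$. By Chebyshev's inequality, with probability at least $1-C/k$,
$$\tfrac14I\preceq ZZ^\dagger\preceq4I,\qquad\tfrac14I\preceq Z_0Z_0^\dagger\preceq4I.\tag{8}$$

*Step 2: the noise in the wide band.* Each half of $\Xi$ has the form $n^{-1/2}\sum_sC_s\zeta_s$, where $\zeta_s$ is the matrix $\sqrt n\,\mathbb X(t_0,n)$ computed from $(e_{t-s})_t$. For fixed $s$, its entries are independent and centred with unit variance. Their moments of order $4+\epsilon$ are bounded, by the Marcinkiewicz–Zygmund inequality. The same description holds for $\Xi_0$. By Minkowski's inequality, for $U$ independent of $e$,
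$$\mathrm E\|U^\dagger\Xi\|_F^2+\mathrm E\|U^\dagger\Xi_0\|_F^2\le Cq\,\mathrm E\|U\|_F^2.\tag{9}$$

We next show that, for deterministic $H$ and any lags $s_1,s_2$,
$$\mathrm E\|\zeta_{s_1}^\dagger H\zeta_{s_2}-\mathrm E\zeta_{s_1}^\dagger H\zeta_{s_2}\|_2\le C(n\|H\|_2+\sqrt n\|H\|_F).\tag{10}$$
The columns of $\zeta_{s_1}$ use distinct cells of a partition of $\mathbb Z$ into intervals of length $\nu m$. Each column of $\zeta_{s_2}$ uses at most two adjacent cells. Cutting at the boundaries writes $\zeta_{s_2}$ as a sum of two matrices, in each of which the columns use distinct single cells. Index columns by cells and insert zero columns where needed. It then suffices to treat $\zeta^\dagger H\tilde\zeta$, where there are at most $2n$ columns and the pairs $(\zeta_{ij},\tilde\zeta_{ij})$ are independent.

By (F5), the centred diagonal of this matrix has expected Frobenius norm at most $C\sqrt n\|H\|_F$. Its off-diagonal part is four times the average, over all sets $I$ of columns, of its $I\times I^c$ block padded with zeros. In such a block the two factors are independent. Applying (F1) twice gives
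$$\mathrm E\|\zeta_I^\dagger H\tilde\zeta_{I^c}\|_2\le C\sqrt n\,\mathrm E\|H^\dagger\zeta_I\|_2\le C(n\|H\|_2+\sqrt n\|H\|_F),$$
which proves (10).

The Gram matrices of the two halves of $\Xi$ have the same mean, by second-order stationarity. Sum (10), and also (F1), over $H=C_{s_1}'C_{s_2}$. By Assumption 3.3,
$$\mathrm E\|\Xi^\dagger J\Xi\|_2+\sum_s\mathrm E\|\mathbf C_s'\Xi\|_2\le C\big(q+\sqrt{pq/n}\big).\tag{11}$$

Let $\Pi$ project onto the range of $\mathbf F$. It commutes with $J$ and has rank at most $2d$. By (9), (11) and Markov's inequality, with probability at least $1-C\kappa_0/\kappa$,
$$\|\Pi E\|_2^2\le\kappa,\qquad\|\Pi W\|_2^2\le\kappa,\qquad\|E^\dagger JE\|_2\le\kappa.\tag{12}$$
Put $Y=\Pi A=\mathbf FZ+\Pi E$. Then
$$Q=Y^\dagger JY+\Delta,\qquad\Delta=E^\dagger JE-(\Pi E)^\dagger J\Pi E.$$
On (12), $\|\Delta\|_2\le2\kappa$, so $V$ has at most $2d$ columns.

*Step 3: the noise in the narrow band.* Split $\Xi_0=\Xi_{\rm near}+\Xi_{\rm far}$ according to whether the lag $s$ is at most $N$. By (9), each of $R^\dagger JR_0$, $R^\dagger J\Xi_0$ and $\Xi^\dagger JR_0$ has expected Frobenius norm at most $C\kappa_0$. The entries of $\Xi^\dagger J\Xi_{\rm far}$ are centred, again by stationarity. So (F5) gives
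$$\big(\mathrm E\|\Xi^\dagger J\Xi_{\rm far}\|_F^2\big)^{1/2}\le C\sum_s\|C_s\|_2\sum_{s>N}\|C_s\|_F\le C\sqrt{pq/T}\le C\kappa_0.$$

The matrix $\Xi_{\rm near}$ uses only $e_t$ with $t>2N$, so it is independent of $(V,\Xi)$. Conditionally on these, the root mean square of $\|V^\dagger\Xi^\dagger J\Xi_{\rm near}\|_F$ is at most $\sum_s\|V^\dagger\Xi^\dagger\mathbf C_s\|_F$. When $V$ has at most $2d$ columns, this is at most $\sqrt{2d}\sum_s\|\mathbf C_s'\Xi\|_2$. By (11), outside a further event of probability $C\kappa_0/\kappa$,
$$\|V^\dagger E^\dagger JW\|_2\le\kappa.\tag{13}$$

*Step 4: the map $\Phi$.* Assume (8), (12) and (13). Let $v$ be a column of $V$ with eigenvalue $\lambda$, and put $y=Yv$. Then $\|Y^\dagger Jy\|=\|(\lambda I-\Delta)v\|\le2|\lambda|$. Since $\mathbf F$ is block diagonal,
$$\|\mathbf F^\dagger y\|=\|\mathbf F^\dagger Jy\|\le2\|Z^\dagger\mathbf F^\dagger Jy\|\le4|\lambda|+2\sqrt\kappa\|y\|.$$
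Consequently
$$\|y\|^2=v^\dagger Y^\dagger y\le2\|\mathbf F^\dagger y\|+\sqrt\kappa\|y\|\le8|\lambda|+5\sqrt\kappa\|y\|.$$
As $|\lambda|>2\kappa$, we get $\|y\|\le6|\lambda|^{1/2}$. The rows of $\Phi\Pi=\Lambda^{-1/2}V^\dagger Y^\dagger J$ therefore have norm at most 6, and
$$\|\Phi\Pi\|_2\le C.\tag{14}$$

For the reverse bound, let $x=\mathbf Fz$ with $\|z\|\le\sqrt\nu$. The vector $Jx$ has the same form. By (8) and (12), there are $a_1,a_2\in\mathbb C^n$ of norm at most $C$ such that $\|Ya_1-x\|+\|Ya_2-Jx\|\le C\sqrt\kappa$. Comparing $a_2^\dagger Y^\dagger JYa_1$ with $\|x\|^2$, and then with $a_2^\dagger Qa_1$, gives
$$\|x\|^2\le\|\Lambda^{1/2}V^\dagger a_1\|\,\|\Lambda^{1/2}V^\dagger a_2\|+C\sqrt\kappa(\|x\|+\sqrt\kappa).$$
We have $\Phi Y=\Lambda^{-1/2}V^\dagger(Q-\Delta)$, so $\|\Lambda^{1/2}V^\dagger a_i\|\le\|\Phi Ya_i\|+C\sqrt\kappa$. By (14), the first factor above is at most $\|\Phi x\|+C\sqrt\kappa$, and the second is at most $C(\|x\|+\sqrt\kappa)$. Hence
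$$\|x\|\le C(\|\Phi x\|+\sqrt\kappa).\tag{15}$$

By (7), (14), (15) and the max-min formula,
$$c\,\sigma_j(\mathbf B)-C\sqrt\kappa\le\sigma_j(\Phi\mathbf B)\le C\sigma_j(\mathbf B).$$
Finally, $\Phi W=\Phi\Pi W+\Lambda^{-1/2}V^\dagger E^\dagger J(I-\Pi)W$ has norm at most $C\sqrt\kappa$, by (12)–(14). Since $\Phi D=\Phi\mathbf BZ_0+\Phi W$ and $\sigma_{2j}(\mathbf B)^2=2\pi\lambda_j(L(\theta))$, the lemma follows from (8) and Weyl's inequality. ∎

### Proof of Theorem 4.2

Take $k=\lceil2G_1/\eta\rceil$ and $n=\max\{k,\lceil T(q/(pT))^{1/(4\beta+1)}\rceil\}$. Since $q\le p$, we have $n\le N/\nu$ for $T\ge T_0$. Since $h^2\le Cp$, we have $\kappa_0\le C_\eta\lambda^*$. Take $\kappa=2G_1C_\eta\lambda^*/\eta$. The event of Lemma 4.2 then has probability at least $1-\eta$. On it, $\widehat\lambda_j\le G_1\kappa$ if $\lambda_j(L(\theta))=0$, and $\widehat\lambda_j>G_1\kappa$ if $\lambda_j(L(\theta))>2G_1^2\kappa$. ∎

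### Proof of Theorem 2.2, part 1

Put $\lambda=p^\alpha$ and fix any $\theta$. The condition $\alpha>\alpha^*$ says exactly that there is a $\gamma$ with
$$\max\{0,1+\delta-2\alpha\}<\gamma<\tau-(1-\alpha)/(2\beta).$$
Take $k=n=\lfloor p^\gamma\rfloor$.

For $\beta>1$, apply the Landau–Kolmogorov inequality $\sup|f^{(1)}|\le C(\sup|f|)^{1-1/\beta}\|f\|_{(\beta)}^{1/\beta}$ to $f=\mathrm{tr}(U^\dagger B(\cdot))$ with $\|U\|_F=1$. It gives $h^2\le C\lambda(p/\lambda)^{b/\beta}$. For $\beta\le1$ this bound is just $h^2\le Cp$. Hence, for large $p$,
$$\sqrt{pq/n}+p(n/T)^{2\beta}+h^2(n/T)^{2b}\le\lambda p^{-c}.\tag{16}$$

*The case $\alpha>\delta$.* Here $\kappa_0\le\lambda p^{-c}$. Take $\kappa=\lambda/\log^2p$. By Lemma 4.2, $\widehat r=\#\{j:\widehat\lambda_j>\lambda/\log p\}$ is consistent.

*The case $\alpha\le\delta$.* Here $\lambda\le Cq$, so (16) gives $n\ge p/q$ for large $p$. Let $A_1=\mathbb X(0,n)$ and $t=\lambda/(q\log^2p)$. Let $\widehat H$ be $A_1A_1^\dagger$ with all entries of modulus above $t$ set to zero. Define
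$$\widehat r=\min_{I\subset\{1,\dots,p\},\ |I|\ge p-p/\log p}\#\{j:\lambda_j(\widehat H_{II})>\lambda/\log p\}.$$

By (6) and (16), $A_1=B(\theta)Z_1+R_1+\Xi_1$, where $Z_1Z_1^\dagger\to I_r$ in probability and $\mathrm E\|R_1\|_F^2\le\lambda p^{-c}$. Write
$$A_1A_1^\dagger=L_0+S_0+W,\qquad L_0=B(\theta)Z_1Z_1^\dagger B(\theta)^\dagger,\qquad S_0=\mathrm E\,\Xi_1\Xi_1^\dagger.$$
The matrix $S_0$ is a weighted integral of $S(\cdot)$, so it has at most $q$ nonzeros per row. With probability tending to one, $L_0$ has rank $r$, $\lambda_r(L_0)\ge c\lambda$, and, by incoherence, $\|L_0\|_\infty\le C\lambda/p\le t/2$. We claim that, also with probability tending to one,
$$\|W\|_2\le\lambda p^{-c},\qquad\|W\|_F^2\le\lambda^2p^{1-c}/q.\tag{17}$$

The matrix $U=B(\theta)Z_1+R_1$ is independent of $e$. Minkowski's inequality gives $\mathrm E\|\Xi_1U^\dagger\|_F^2\le Cp\lambda/n\le Cpq/n$. So all terms of $W$ other than $W_1=\Xi_1\Xi_1^\dagger-S_0$ have Frobenius norm $O_P(\lambda p^{-c})$.

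To bound $W_1$, put $a_s=\|C_s\|_2/\sqrt q+\|C_s\|_F/\sqrt p$, so that $\sum a_s\le2K$. Then
$$nW_1=\sum_{s_1,s_2}a_{s_1}a_{s_2}\sum_{j\le n}(x_jy_j^\dagger-\mathrm Ex_jy_j^\dagger),$$
where $x_j$ and $y_j$ are the columns of $C_{s_1}\zeta_{s_1}/a_{s_1}$ and $C_{s_2}\zeta_{s_2}/a_{s_2}$. Each pair $(x_j,y_j)$ shares dates with at most four others. The inner sum therefore splits into five sums of independent terms. For unit $v$ we have $\mathrm E|v^\dagger x_j|^4\le Cq^2$. Also $\mathrm E\|x_j\|^2\le p$ and, by (F5), $\mathrm{Var}\|x_j\|^2\le Cpq$. The same holds for $y_j$.

Thus, in (F2), the variance parameter is at most $Cnpq$, and the expected squared maximum is at most $C(p^2+npq)\le Cnpq$. We obtain $\mathrm E\|W_1\|_2\le C\log p\,\sqrt{pq/n}$. Adding variances within the five sums gives $\mathrm E\|W_1\|_F^2\le Cp^2/n$. Together with (16), this proves (17).

Now let $\Delta=\widehat H-L_0-W$. Outside the support of $S_0$, $\Delta_{ij}=0$ unless $|W_{ij}|>t/2$, and in that case $|\Delta_{ij}|\le2|W_{ij}|\le4|W_{ij}|^2/t$. On the support, $|\Delta_{ij}|\le3t/2+|W_{ij}|\le2t+|W_{ij}|^2/t$. Hence
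$$\sum_j|\Delta_{ij}|\le2qt+\frac4t\sum_j|W_{ij}|^2.$$
By (17), the average over $i$ of the last term is at most $4\lambda p^{-c}\log^2p$. So that term is at most $\lambda/\log^2p$ on a set $I_0$ of at least $p-p/\log p$ rows. Therefore $\|(\widehat H-L_0)_{I_0I_0}\|_2\le4\lambda/\log^2p$. Taking $I=I_0$ gives $\widehat r\le r$.

For any admissible $I$, the rows outside $I\cap I_0$ carry at most $C\lambda/\log p$ of the trace of $L_0$. The restriction of $L_0$ to $I\cap I_0$ therefore has $r$ eigenvalues of order $\lambda$, and so does that of $\widehat H$. By interlacing, $\lambda_r(\widehat H_{II})\ge c\lambda$. Hence $\widehat r\ge r$. ∎

### Proof of Theorem 2.2, part 2

We construct priors on the two classes under which the laws of the data merge in total variation. The argument combines moment matching, as in Lepski et al. (1999), with a one-dimensional polymer expansion of the kind used in statistical mechanics (Kotecký and Preiss, 1986).

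Two observations will be used again later. First, by Bernstein's inequality, a trigonometric polynomial of degree at most $m$, with $m\ge1$, satisfies $\|f\|_{(\beta)}\le Cm^\beta\sup|f|$.

Second, put $p_0=\lfloor p/q\rfloor$. A Gaussian model with $p_0$ series and $\xi_t=e_t$ can be *lifted* to dimension $p$: repeat each series $q$ times, pad with zeros, and add independent standard Gaussian white noise. The lifted model satisfies Assumptions 3.3 and 3.4(i). Its latent eigenvalues are multiplied by $q$, and total variation distances do not increase.

Put $a=p^{(\alpha-1)/2}$. Suppose first that $\alpha\le1-2\beta\tau$. Let $v_1,\dots,v_{r+1}$ be indicators of disjoint groups of $\lfloor p/(r+1)\rfloor$ series, and let $X_t=a\sum_lv_lu_{lt}+e_t$. Replacing $u_{r+1,t}$ by $u_{r,t-T}$ leaves the law of $X_1,\dots,X_T$ unchanged. Since $aT^\beta\le C$, it turns a model in $\mathcal G(r+1,K)$ into one in $\mathcal G(r,K)$. This settles the case.

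From now on let $\alpha>1-2\beta\tau$. Then $\alpha^*=1-2\beta(1+\tau-\delta)/(4\beta+1)$, and $\gamma_0=(1-\alpha)/(2\beta)$ lies in $(0,\tau)$. For $\gamma\in(0,\gamma_0)$ put
$$m=\lceil p^\gamma\rceil,\qquad n=T/m,\qquad\vartheta=a^2\sqrt{p_0n}.$$
As $\gamma\uparrow\gamma_0$, the exponent of $p$ in $\vartheta$ tends to $-(\alpha^*-\alpha)(1+1/(4\beta))<-\tau/r$. We can therefore fix $\gamma$ such that
$$m\vartheta^r\to0.\tag{18}$$

*Step 1: the priors.* Let $x=(1,\dots,r)$. Let $y$ consist of the $r+1$ roots of $t(t-1)\cdots(t-r)=(-1)^r\eta$. For a small fixed $\eta>0$, these roots are real and positive. Only the constant coefficient of the polynomial has been changed, so Newton's identities give
$$\sum_lx_l^i=\sum_ly_l^i,\qquad i=1,\dots,r.\tag{19}$$

Divide $[0,\pi]$ into $m$ equal cells. Let $\varphi:[0,1]\to[0,\pi/2]$ be smooth, equal to $0$ near $0$ and to $\pi/2$ near $1$. Draw $v_0,\dots,v_m$ independently and uniformly from $\{\pm1\}^{p_0}$. On cell $j$ put
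$$f(\omega)=v_{j-1}\cos\varphi(t)+v_j\sin\varphi(t),\qquad\omega=\pi(j-1+t)/m,$$
and extend $f$ to a smooth even periodic function. With independent copies $f_l$, let $B^x$ have columns $a\sqrt{x_l}f_l$. Define $B^y$ in the same way.

The $i$th derivatives of the entries of $f$ are $O(m^i)$. Truncating the Fourier series at degree $m_1=\lfloor p^{\gamma_0}\rfloor$ therefore changes the loadings by less than any power of $p$. We use the truncated filters, with Gaussian innovations and $\xi_t=e_t$. A delay by $m_1$ makes them one-sided without changing the law. Their entries are at most $Ca$ and have Hölder norm at most $Cam_1^\beta\le C$.

By Hoeffding's inequality, with probability $1-o(1)$ all inner products of distinct sign vectors are $o(p_0)$. Then $(B^x)^\dagger B^x=a^2p_0(\mathrm{diag}(x)+o(1))$ uniformly in $\omega$, and similarly for $y$. So with prior probability $1-o(1)$, the lifted models lie in $\mathcal G(r,K)$ and $\mathcal G(r+1,K)$.

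*Step 2: reduction to a chain.* Since $2m_1\le T$, the sample is a subvector of the circular version of the model with period $2T+1$. The filters are real and symmetric. The real Fourier basis thus turns the circular data into vectors $B(\omega_i)z_i+\tilde e_i$ with $\omega_i\in[0,\pi]$, where all $z_i$ and $\tilde e_i$ are independent standard Gaussian vectors. Each cell contains at most $Cn$ of the $\omega_i$.

We make two changes, each costing $o(1)$ in total variation. We return to the untruncated loadings, which shifts the conditional mean by less than any power of $p$. We also condition the vector of the $z$'s of each factor in each cell to have squared norm at most $Cn$. This costs $O(m\mathrm e^{-cn})$.

The data in cell $j$ are now $\mathcal X_j=M_j+$ standard Gaussian noise. The signal $M_j$ depends only on the sign vectors with indices $j-1,j$ and on the $z$'s of cell $j$. Groups of cells that are not adjacent are therefore independent. The whole signal is $M=\sum_l\sqrt{x_l}M^{(l)}$, where the $M^{(l)}$ are independent, identically distributed, bounded and symmetric. Its cumulant tensor of order $2i$ is $\sum_lx_l^i$ times a fixed tensor, and its odd cumulants vanish. By (19), the moments of $M$ up to order $2r$ agree under the two priors.

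*Step 3: local bounds.* Let $\mathrm P^x$ and $\mathrm P^y$ be the two mixture laws. Norms $L^s$ refer to the law of the pure noise. Put $\mathcal L_j=\exp(\langle\mathcal X_j,M_j\rangle-\|M_j\|_F^2/2)$. For an interval $I$ of cells put
$$w_I=\mathrm E_M\prod_{j\in I}(\mathcal L_j-1).$$
A superscript $x$ or $y$ indicates the prior when needed.

Let $R_j=\langle M_j,\tilde M_j\rangle$ for an independent copy $\tilde M$. This is a bounded linear combination of terms $a^2\langle v,\tilde v\rangle\langle z,H\tilde z\rangle$, with $H$ a diagonal contraction. The two inner products have sub-Gaussian norms $O(\sqrt{p_0})$ and $O(\sqrt n)$. Hence $\mathrm E\exp(|R_j|/(C\vartheta))\le2$. The Cauchy–Schwarz inequality, applied to the even and odd cells, gives
$$\mathrm E\exp\Big(\sum_{j\in I}|R_j|/(2C\vartheta)\Big)\le2^{|I|}.\tag{20}$$

The Hermite component of degree $k$ of $w_I$ has squared $L^2$ norm
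$$\mathrm E\sum_{k_j\ge1,\ \sum k_j=k}\ \prod_{j\in I}\frac{R_j^{k_j}}{k_j!}.$$
This vanishes for $k<|I|$. For $k\ge|I|$ it is at most $\mathrm E(\sum_{j\in I}|R_j|)^k/k!\le(C\vartheta)^k$, by (20). The component itself is determined by the moments of $M$ of order $k$. By (F4) and Step 2,
$$\|w_I\|_{L^{4r}}\le(C\vartheta)^{|I|/2},\qquad\|w_I^x-w_I^y\|_{L^2}\le(C\vartheta)^{\max(|I|,2r)/2}.$$

Under $\mathrm P^x$, the data in $I$ have a density whose squared $L^2$ norm is $\mathrm E\exp(\sum_{j\in I}R_j)\le2^{|I|}$. There are at most $m$ intervals of each length. So the Cauchy–Schwarz inequality gives
$$\mathrm E^x\sum_I\Big\{(16^{|I|}|w_I^x|)^{2r}+(16^{|I|}|w_I^y|)^{2r}+2^{|I|}|w_I^x-w_I^y|\Big\}\le Cm\vartheta^r.$$
By (18), with $\mathrm P^x$-probability tending to one,
$$\max(|w_I^x|,|w_I^y|)\le16^{-|I|}\ \text{ for all }I,\qquad\sum_I2^{|I|}|w_I^x-w_I^y|=o(1).\tag{21}$$

*Step 4: the likelihood ratio.* Let $\mathcal Z_j=\mathrm E_M\prod_{i\le j}\mathcal L_i$, with $\mathcal Z_0=\mathcal Z_{-1}=1$. Then $\mathcal Z_m$ is the density of all the data. Expand $\mathcal L_i=1+(\mathcal L_i-1)$ backwards from $i=j$, stopping at the first 1. Independence of non-adjacent cells gives
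$$\mathcal Z_j=\mathcal Z_{j-1}+\sum_{l=1}^jw_{(j-l,j]}\mathcal Z_{j-l-1}.$$
The ratios $\varrho_j=\mathcal Z_j/\mathcal Z_{j-1}$ thus satisfy $\varrho_0=1$ and
$$\varrho_j=1+\sum_{l=1}^j\frac{w_{(j-l,j]}}{\varrho_{j-1}\cdots\varrho_{j-l}}.$$

On (21), induction gives $|\varrho_j-1|\le\sum_l8^{-l}<1/2$ for both priors. Put $\mathcal D=\sum_j|\varrho_j^x-\varrho_j^y|$. Subtracting the two recursions and summing over $j$,
$$\mathcal D\le\sum_I2^{|I|}|w_I^x-w_I^y|+\mathcal D\sum_{l\ge1}l\,2^{l+1}16^{-l}=o(1)+\tfrac{16}{49}\mathcal D.$$
Hence $|\log(\mathcal Z_m^y/\mathcal Z_m^x)|\le2\mathcal D=o(1)$. The total variation distance is $\mathrm E^x(1-\mathcal Z_m^y/\mathcal Z_m^x)_+$, and it tends to zero. ∎

### Proof of Theorem 5.1

Put
$$\phi_{m,\theta}(\omega)=\frac1m\sum_{s=0}^{m-1}\cos(s\theta)\,\mathrm e^{-\mathrm is\omega}.$$
Then $|\phi_{m,\theta}|\le1$, the sum of its squared coefficients is at most $1/m$, and $\|\phi_{m,\theta}\|_{(\beta)}\le Cm^\beta$. Take $m=\lceil(T/\log p)^{1/(2\beta+1)}\rceil$ and $a=c_0m^{-\beta}\asymp\varepsilon^*$, with $c_0$ small.

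Let $\Gamma$ be the covariance matrix of $T$ values of Gaussian white noise filtered by $1+a\phi_{m,\theta}$. By Parseval's identity, the Kullback–Leibler divergence from white noise is at most $C\|\Gamma-I\|_F^2\le Ca^2T/m\le Cc_0^2\log p$. Our reference model is $X_t=\mathbf 1u_t+e_t$.

For $i\le p/2$, let $v_i$ have entries $1/\sqrt2$ and $-1/\sqrt2$ at positions $2i-1$ and $2i$, and zeros elsewhere. Filter $e_t$ by $I+a\phi_{m,0}v_iv_i'$. This changes only the series $v_i'X_t$, which is independent of the orthogonal directions. The values of $S(0)$ in these models are $ca$-separated entrywise. They have distinct supports, with nonzero entries of modulus at least $ca$. Since $v_i\perp\mathbf 1$, the values of $S(0)^{-1}$ and of $\Sigma(0)^{-1}$ are also $ca$-separated. Fano's inequality gives the claims for parts 2, 4 and 5 of Theorem 2.1 and for the support.

For parts 1 and 3, take instead $B=\mathbf 1(1+a\phi_{m,\theta_j})$, where $\theta_j=2\pi j/m$ and $0<j<m/2$. We have $\phi_{m,\theta_j}(\theta_l)=1/2$ if $j=l$, and $0$ otherwise. So these models are $ca$-separated in both losses. The same divergence bound holds by data processing, and $\log m\asymp\log p$. Fano's inequality applies again. ∎

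### Proof of Theorem 5.2

It suffices to treat the three terms of (2) separately. For each, we give two models or mixtures with different ranks at $\theta$ and total variation distance at most $1/2$. Unused shocks have zero loadings.

*The first term.* Let $v$ be the indicator of $q$ series. The models $X_t=vu_t+e_t$ and $X_t=(I+vv')^{1/2}e_t$ have the same law. Their ranks are 1 and 0, and the nonzero eigenvalue is $q/2\pi$.

*The second term.* In dimension $p_0=\lfloor p/q\rfloor$, compare $X_t=e_t$ with $X_t=vf_t+e_t$. Here $v$ is uniform on $\{\pm1\}^{p_0}$, and $f_t$ is Gaussian white noise filtered by $a\phi_{m,\theta}$, with $m=\lceil(p_0T)^{1/(4\beta+1)}\rceil$ and $a=c_0m^{-\beta}$. The real part of $\phi_{m,\theta}(\theta)$ is $m^{-1}\sum_{s<m}\cos^2(s\theta)\ge c$. After lifting, the eigenvalue is at least $cpa^2$, which has the required order.

The vector $f=(f_1,\dots,f_T)$ has covariance at most $a^2I$, and $\mathrm E\|f\|^2\le a^2T/m$. Condition on $\|f\|^2\le100a^2T/m$, at a cost of $0.01$ in total variation. With independent copies $\tilde v,\tilde f$, the $\chi^2$ divergence of the resulting mixture from the noise satisfies
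$$1+\chi^2=\mathrm E\,\mathrm e^{\langle v,\tilde v\rangle\langle f,\tilde f\rangle}\le\mathrm E\,\mathrm e^{p_0\langle f,\tilde f\rangle^2/2}\le\frac{(1-100p_0a^4T/m)^{-1/2}}{0.99}.$$
Since $p_0a^4T/m\le c_0^4$, the distance is below $1/2$ for small $c_0$.

*The third term, $\beta\le1$.* Let $v_1,v_2$ be indicators of disjoint groups of $\lfloor p/2\rfloor$ series. Take $X_t=v_1u_{1t}+T^{-\beta}v_2u_{2t}+e_t$. Replacing $u_{2t}$ by $u_{1,t-T}$ lowers the rank from 2 to 1. It preserves Assumption 3.2 and the law of the sample. All nonzero eigenvalues are at least $cpT^{-2\beta}$.

*The third term, $\beta>1$.* Let $\varpi(z)=1-2z\cos\theta+z^2$ if $\sin\theta\ne0$, and $\varpi(z)=1-z\cos\theta$ otherwise. Then $\varpi(\mathrm e^{-\mathrm i\theta})=0$, and $1/\varpi$ has bounded Taylor coefficients. Let $f_t$ be $u_{1t}$ filtered by $\varpi$. Take $X_t=\mathbf 1(f_t+au_{2t})+e_t$, with $a=0$ or $a=c_0/T$. The ranks at $\theta$ are 0 and 1, and the nonzero eigenvalue is $c_0^2p/(2\pi T^2)$.

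The covariance $\Gamma$ of $(f_1,\dots,f_T)$ dominates $HH'$, where $H$ is the lower triangular Toeplitz matrix of $\varpi$. Therefore $\mathrm{tr}\,\Gamma^{-1}\le\|H^{-1}\|_F^2\le CT^2$. The Kullback–Leibler divergence between the two models is at most $a^2\mathrm{tr}(\Gamma^{-1})/2\le Cc_0^2$. Pinsker's inequality finishes the proof. ∎
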